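# Integral stability and periodicity for configuration spaces of closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed connected manifold of even dimension, and let $C_k(M)$ be the space of $k$-element subsets of $M$. We prove that the integral homology of $C_k(M)$ stabilizes if $M$ is non-orientable. If $M$ is orientable, the integral homology is eventually periodic in every degree if and only if $M$ is not a rational homology sphere. Surfaces of genus $p-1$, for $p$ an odd prime, show that periodicity cannot be improved to stability.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$ and Euler characteristic $\chi$. Homology has integer coefficients unless stated otherwise, and $v_p$ is the $p$-adic valuation.

### Previous results

The following is known in the range $k,j\ge 2i$.

* The rank of $H_i(C_k(M))$ is independent of $k$ (Church [Ch], Randal-Williams [RW1]). The torsion need not be, since $H_1(C_k(S^2))=\mathbb Z/(2k-2)$.
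* Let $n$ be even. Bendersky and Miller [BM] proved that $H_i(C_k(M))$ and $H_i(C_j(M))$ have isomorphic $p$-torsion if $v_p(2k-\chi)=v_p(2j-\chi)$. They assume that $p\ge (n+3)/2$, or that $M$ is parallelizable or an orientable surface.
* Cantero and Palmer [CP, Theorem A] removed these assumptions, except when $p=2$ and $\chi$ is odd.
* With finite coefficients the homology is eventually periodic. Sharpening results of Nagpal [Na] and [CP], Kupers and Miller [KM] proved for $n$ even that $H_i(C_k(M);\mathbb Z/q)\cong H_i(C_{k+m}(M);\mathbb Z/q)$ whenever $q\mid 2m$.
* For $n$ odd, $H_i(C_k(M))$ is independent of $k$ [KM].

In even dimensions these results allow a different $p$-torsion group for every value of $v_p(2k-\chi)$, at every prime $p$. This does happen for $S^2$. We show that rational homology spheres are the only manifolds for which infinitely many groups occur in a fixed degree.

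### New results

**Theorem A.** *Let $n$ be even.*

1. *Suppose that $M$ is non-orientable. Then $H_i(C_k(M))$ is isomorphic to a direct summand of $H_i(C_{k+1}(M))$ for all $i$ and $k$, and*
$$H_i(C_k(M))\cong H_i(C_{k+1}(M))\qquad\text{for } k\ge 2i .$$

2. *Suppose that $M$ is orientable and is not a rational homology sphere. For each $i$ there is an integer $\nu\ge1$ such that, for $k\ge2i$, the isomorphism type of $H_i(C_k(M))$ depends only on*
$$\gcd(2k-\chi,\ \nu).$$
*In particular it is periodic in $k$. One can choose $\nu$ so that each of its prime factors is at most $2ni$ or is the order of an element of $H_*(M)$.*

3. *Suppose that $M$ is a rational homology sphere. Then $H_{n-1}(C_{p+1}(M))$ has $p$-torsion for every prime $p>2n$.*

Thus the valuation hypothesis of [BM] and [CP] can be dropped entirely in case (1). In case (2) it can be dropped outside an explicit finite set of primes, and at those primes only a truncated valuation matters. We do not give explicit bounds for the exponents in $\nu$.

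Together with the odd-dimensional theorem of [KM], Theorem A gives the following.

**Corollary.** *The integral homology of $C_k(M)$ is eventually periodic in $k$ in every degree if and only if $M$ is not an even-dimensional rational homology sphere.*

The next theorem shows that one cannot always take $\nu=1$, and that the bound on the primes must grow at least linearly with $i$.

**Theorem B.** *Let $p$ be an odd prime and $\Sigma$ the closed orientable surface of genus $p-1$. For all large $k\equiv2$ and $j\equiv 1 \pmod p$, the $p$-torsion subgroup of $H_{2p+1}(C_k(\Sigma))$ has more cyclic summands than that of $H_{2p+1}(C_j(\Sigma))$.*

For $p=3$ we have $\chi(\Sigma)=-2\equiv1 \pmod 3$. So this case contradicts the assertion in [CP, Corollary E] that $\mathbb F_p$-homology stabilizes whenever $\chi\equiv1\pmod p$. It is consistent with [CP, Theorem A], since $p\mid 2k-\chi(\Sigma)$ exactly when $k\equiv2 \pmod p$. Our proofs use no result of [CP].

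### Method and credit

We use a simplicial version of Randal-Williams' presentation of compactified configuration spaces as a commutative monoid [RW2]. The fundamental class $d$ of $M$ makes $\bigoplus_kH^*(C_k(M))$ a module over a divided power algebra. The use of divided powers to explain periodicity with finite coefficients is due to Nagpal and Snowden [NS].

There are two main new ingredients. The first is that the obstruction to splitting off $d$ is twice a class, and for non-orientable $M$ it lies in a group of exponent two (§3). The second is an $\mathfrak{sl}_2$-type relation on the complex of Félix–Thomas [FT] and Knudsen [Kn], which shows that multiplication by $d$ is injective in all degrees (§4).

From now on $n$ is even.

## 2. A simplicial model

For a simplicial abelian group $U$, let $NU$ be its normalized chain complex, and put $\pi_*U=H_*(NU)$. Symmetric and exterior powers are applied degreewise. We use two standard facts.

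* Under the Dold–Kan correspondence, chain homotopic maps correspond to simplicially homotopic maps. Hence a weak equivalence between degreewise free simplicial abelian groups is a homotopy equivalence, and every functor applied degreewise preserves it [D1].
* The shuffle map $NU\otimes NU'\to N(U\otimes U')$ is an associative and commutative quasi-isomorphism.

Let $M_\bullet$ be the finite simplicial set of an ordered triangulation of $M$, and let $W=\mathbb Z[M_\bullet]$. Let $V$ be the corresponding simplicial abelian group with coefficients in the orientation system $\mathbb Z^w$. Thus $V_q$ has one basis element $v_\sigma$, defined up to sign, for each $\sigma\in M_q$. Define
$$\Delta:W\to \operatorname{Sym}^2V,\quad \sigma\mapsto v_\sigma^2,\qquad\qquad R=\operatorname{Sym}(V)/(\Delta W).$$
Give $V$ *weight* 1 and $W$ weight 2. A subscript $k$ on a weight-graded object denotes its part of weight $k$.

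Fix a vertex $*$ and put $x=v_*$ and $M^\circ=M\setminus\{*\}$. Let $R^\circ=R/(x)$. It is obtained by the same construction from $V^\circ=V/\mathbb Zx$ and $W^\circ=W/\mathbb Z*$. The square-free monomials form a basis of $R$, so there is an exact sequence of $R$-modules
$$0\to R^\circ\xrightarrow{\ x\ }R\to R^\circ\to0. \tag{2.1}$$

**Lemma 2.1.** *For every abelian group $L$,*
$$\pi_{nk-i}(R_k\otimes L)\cong H^i(C_k(M);L),\qquad \pi_{nk-i}(R^\circ_k\otimes L)\cong H^i(C_k(M^\circ);L).$$

*Proof.* The simplicial set $M_\bullet^k/\mathfrak S_k$ realizes the $k$-th symmetric product of $M$. The tuples with a repeated entry form a subcomplex whose complement is $C_k(M)$. A simplex outside this subcomplex is a $k$-element set $\{\sigma_1,\dots,\sigma_k\}$.

Since $n$ is even, the orientation system of $C_k(M)$ along the corresponding cell is generated by $v_{\sigma_1}\cdots v_{\sigma_k}$, independently of the ordering. So $NR_k$ is the cellular Borel–Moore complex of the $nk$-manifold $C_k(M)$ with coefficients in its orientation system. Apply Poincaré duality. For $M^\circ$, also discard the tuples containing $*$. ∎

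Accordingly, an element of weight $k$ and homological degree $m$ has *cohomological degree* $nk-m$. Superscripts refer to this degree.

Let $f:W\to\operatorname{Sym}^2V$ be any map, where for the moment $V$ and $W$ are arbitrary degreewise free simplicial abelian groups. In each simplicial degree form the Koszul complex $\operatorname{Sym}(V)\otimes\Lambda(W)$ of $f$, and let $K(f)$ be the normalized total complex. It is a commutative differential graded algebra under the shuffle product. The elements $v_\sigma^2$ form a regular sequence, so $K(\Delta)\to NR$ is a quasi-isomorphism. The same holds for $R^\circ$.

**Lemma 2.2.** *Composing $f$ with a weak equivalence $W'\to W$, or with the symmetric square of a weak equivalence $V\to V'$, changes $K(f)$ by a quasi-isomorphism of algebras, provided $V'$ and $W'$ are degreewise free. If $f$ and $f'$ are homotopic, then $K(f)$ and $K(f')$ are joined by quasi-isomorphisms of $N\operatorname{Sym}(V)$-algebras.*

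*Proof.* For the first statement, filter by exterior degree and use that $\operatorname{Sym}^a\otimes\Lambda^b$ preserves weak equivalences. For the second, choose a homotopy $h:W\otimes\mathbb Z[\Delta^1]\to\operatorname{Sym}^2V$. The first statement applies to both maps $K(f)\to K(h)\leftarrow K(f')$. ∎

Return to the original $V$, and let $d\in N_nV$ be the twisted fundamental cycle. Let $S=\widetilde{\mathbb Z}[\Delta^n/\partial\Delta^n]$, so that $NS$ is $\mathbb Z$ in degree $n$. The map $S\to V$ given by $d$ is split by taking the coefficient of one $n$-simplex. Hence
$$V=V'\oplus S,$$
and likewise for $V^\circ$.

The shuffle power $d^r$ is divisible by $r!$ in the torsion-free ring $N\operatorname{Sym}(S)$. Indeed, $\mathfrak S_r$ permutes the $(n,\dots,n)$-shuffles freely, and it preserves the corresponding signed terms because $n$ is even. The cycles $d^{[r]}=d^r/r!$ span a divided power algebra
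$$\Gamma=\bigoplus_{r\ge0}\mathbb Z\,d^{[r]},\qquad d^{[r]}d^{[s]}=\binom{r+s}{r}d^{[r+s]}.$$
Here $d^{[r]}$ has weight $r$ and cohomological degree 0. So $NR$ and $NR^\circ$ are cochain complexes of weight-graded $\Gamma$-modules.

## 3. Splitting off the fundamental class

**Proposition 3.1.** *Let $\mathcal H=\pi_*R^\circ$ with $M$ arbitrary, or let $\mathcal H=\pi_*R$ with $M$ non-orientable. There is a bigraded subgroup $G\subset \mathcal H$ such that multiplication $\Gamma\otimes G\to\mathcal H$ is an isomorphism.*

*Proof.* In the first case write $V,W$ for $V^\circ,W^\circ$. Then $\pi_0V'=0$ in the first case, and $\pi_0V'=H_0(M;\mathbb Z^w)=\mathbb Z/2$ in the second.

*Step 1: $\Delta$ is homotopic to a map with image in $\operatorname{Sym}^2V'$.* Decompose
$$\operatorname{Sym}^2V=\operatorname{Sym}^2V'\oplus(V'\otimes S)\oplus\operatorname{Sym}^2S .$$
The complex $NW$ is free and concentrated in degrees at most $n$. The groups $\pi_*\operatorname{Sym}^2S$ are the reduced homology groups of $(S^n\wedge S^n)/\mathfrak S_2\simeq\Sigma^{n+1}\mathbb{RP}^{n-1}$, and these vanish in degrees at most $n$. So the third component of $\Delta$ is null-homotopic.

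Write $v_\sigma=v'_\sigma+s_\sigma$. The middle component of $\Delta$ is twice the simplicial homomorphism $\sigma\mapsto v'_\sigma\otimes s_\sigma$. The homotopy groups of $V'\otimes S$ are those of $V'$ shifted up by $n$. Hence the group of homotopy classes of maps $W\to V'\otimes S$ is $H^n(NW;\pi_0V')$. This group is killed by 2, so the middle component is also null-homotopic.

By Lemma 2.2 we may therefore identify $\mathcal H$, as a $\Gamma$-algebra, with $H_*K(f)$ for a map $f$ with image in $\operatorname{Sym}^2V'$.

*Step 2: a derivation.* Formal differentiation with respect to the variables in $S$ gives, in each simplicial degree, a derivation
$$\nabla:\operatorname{Sym}(V)\otimes\Lambda(W)\to\operatorname{Sym}(V)\otimes\Lambda(W)\otimes S .$$
It commutes with the simplicial operators. It also commutes with the Koszul differential, because $\nabla f=0$.

By the shuffle equivalence, $u\mapsto u\otimes d$ identifies $\mathcal H$ with the homology of the target. Define $t:\mathcal H_k\to\mathcal H_{k-1}$ by $\nabla u=t(u)\otimes d$. Then $t$ is a derivation that preserves cohomological degree, and $t(d)=1$.

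The same construction applies to $\pi_*\operatorname{Sym}(S)$. Its part of cohomological degree 0 is torsion-free, being in each weight the top homology of a free complex. So $t(d^r)=rd^{r-1}$ implies $t(d^{[r]})=d^{[r-1]}$, first there and then in $\mathcal H$.

*Step 3: the splitting.* This step is a form of Dold's argument [D2]. Put $G=\ker t$, and define $t'$ on $\Gamma\otimes G$ by $t'(d^{[r]}\otimes g)=d^{[r-1]}\otimes g$, with $d^{[-1]}=0$. Multiplication maps the exact sequence
$$0\to G_k\to(\Gamma\otimes G)_k\xrightarrow{t'}(\Gamma\otimes G)_{k-1}\to0$$
to the exact sequence $0\to G_k\to\mathcal H_k\xrightarrow{t}\mathcal H_{k-1}$. If multiplication is an isomorphism in weight $k-1$, then $t$ is onto $\mathcal H_{k-1}$, and multiplication is an isomorphism in weight $k$. The proposition follows by induction. ∎

Let $M'$ be $M^\circ$ or $M$ in the two cases respectively. All the groups involved are finitely generated in each weight, so universal coefficients give
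$$H_i(C_k(M'))\cong\bigoplus_{j\le k}G_{i,j},\qquad G_{i,j}=\operatorname{Hom}(G^i_j,\mathbb Z)\oplus\operatorname{Ext}(G_j^{i+1},\mathbb Z). \tag{3.1}$$

**Proposition 3.2.** *For every $M$, the complex $NR$ is quasi-isomorphic over $\Gamma$ to a cochain complex $(F,\partial)$ in which each $F^i$ is a free $\Gamma$-module on finitely many generators of weight at most $2i$.*

*Proof.* Take $G\subset\pi_*R^\circ$ as in Proposition 3.1. Stability for open connected manifolds says that $H_i(C_k(M^\circ))\cong H_i(C_{k+1}(M^\circ))$ for $k\ge 2i$ [Se, Proposition A.1; RW1, Theorem A]. By (3.1), $G_{i,j}=0$ for $j>2i$.

Decompose each $G^i_j$ into cyclic groups. Build a complex $E$ with one generator of degree $i$ and weight $j$ for each summand $\mathbb Z$, and with a copy of $\mathbb Z\xrightarrow{m}\mathbb Z$ in degrees $i-1,i$ and weight $j$ for each summand $\mathbb Z/m$. Then $E^i$ is finitely generated, free, and concentrated in weights at most $2i$.

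Choose a chain map $E\to NR^\circ$ inducing the inclusion of $G$. By Proposition 3.1 it extends to a quasi-isomorphism $\Gamma\otimes E\to NR^\circ$.

The complex $\Gamma\otimes E$ is a direct sum of bounded complexes of free $\Gamma$-modules. Hence the connecting morphism of (2.1) in the derived category is represented by a chain map from $\Gamma\otimes E$ to a shift of itself. Let $F$ be its mapping fibre. Since $x$ has weight 1 and cohomological degree $n$,
$$F^i=\Gamma\otimes(E^i\oplus xE^{i-n}).$$
The generators have weight at most $2i$. ∎

Both $F$ and $NR$ consist of free abelian groups, so $F_k$ computes $H^*(C_k(M))$ with any coefficients.

Let $e$ and $e'$ be generators of $F^i$ and $F^{i+1}$, of weights $a$ and $b$. If $e'$ occurs in $\partial e$, then $b\le a\le2i$, and its coefficient is $c\,d^{[a-b]}$ for some $c\in\mathbb Z$. The coefficient of $d^{[k-b]}e'$ in $\partial(d^{[k-a]}e)$ is then
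$$c\binom{k-b}{a-b}. \tag{3.2}$$
Discard the generators of $F^{i+1}$ of weight greater than $2i$, which never occur. For $k\ge2i$, the map $\partial$ on $F^i_k$ is then a matrix $T_i(k)$ of fixed size with entries (3.2). Since $r!\binom{k}{r}$ is an integer polynomial in $k$,
$$T_i(k)\equiv T_i(j) \pmod{p^e}\qquad\text{if }\ v_p(k-j)\ge e+v_p((2i)!). \tag{3.3}$$

For $k\ge2i$, multiplication by $d$ from $F_k\otimes\mathbb Q$ to $F_{k+1}\otimes\mathbb Q$ is injective, and it is bijective in degrees at most $i$. This recovers the fact that the rank of $H_i(C_k(M))$ is constant for $k\ge2i$.

**Proof of Theorem A(1).** Apply (3.1) with $M'=M$. This gives the statement about summands. It also gives
$$\dim H_i(C_k(M);\mathbb F_p)=\sum_{j\le k}\Big(\dim (G_{i,j}\otimes\mathbb F_p)+\dim\operatorname{Tor}(G_{i-1,j},\mathbb F_p)\Big).$$
The right side is non-decreasing in $k$. By (3.3), the left side is periodic for $k\ge2i$. So both are constant in that range.

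Thus $G_{i,j}\otimes\mathbb F_p=0$ for all $j>2i$ and all primes $p$. Since $G_{i,j}$ is finitely generated, it is zero for $j>2i$. ∎

## 4. Multiplication by the fundamental class is injective

From now on $M$ is oriented, so that $V=W$.

**Theorem 4.1.** *Suppose that $M$ is not a rational homology sphere, and let $k\ge0$. Let $\Bbbk=\mathbb Q$, or let $\Bbbk=\mathbb Z_{(p)}$, where $p>n(k+1)$ and $H_*(M)$ has no $p$-torsion. Then for every $\Bbbk$-module $L$, the map*
$$d:H^*(C_k(M);L)\to H^*(C_{k+1}(M);L)$$
*is injective in all degrees.*

For earlier work on monotonicity of the rational Betti numbers, see [Ya] and its references. We need injectivity of this particular map, including outside the stable range.

### 4.1 A small complex

The $\Bbbk$-module $H=H_*(M;\Bbbk)$ is free. Write its coproduct as $h\mapsto\sum h'\otimes h''$. Let $\mathcal K$ be the free graded-commutative algebra on $H$, in weight 1, and on a copy $sH$ shifted up one degree, in weight 2. Give it the differential
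$$Dh=0,\qquad D(sh)=\sum h'h''.$$
Over $\mathbb Q$ this is the complex of [FT] and [Kn].

**Lemma 4.2.** *There is a zigzag of maps of differential graded algebras between $\mathcal K$ and $NR\otimes\Bbbk$, under which $[M]$ corresponds to $d$. The maps are quasi-isomorphisms in all weights if $\Bbbk=\mathbb Q$, and in weights less than $p$ if $\Bbbk=\mathbb Z_{(p)}$.*

*Proof.* Let $U$ be the simplicial $\Bbbk$-module with $NU=H$ and zero differential. It is homotopy equivalent to $V\otimes\Bbbk$. Define $f:U\to\operatorname{Sym}^2U$ by $Nf(h)=\sum h'h''$, using shuffle products.

The map $f$ and the transport of $\Delta$ to $U$ agree on homotopy groups. Since $NU$ is free with zero differential, they are homotopic. By Lemma 2.2, applied over $\Bbbk$, the algebra $K(f)$ is quasi-isomorphic to $NR\otimes\Bbbk$.

Including the generators gives a map of differential graded algebras $\mathcal K\to K(f)$. Filter by exterior degree. The map to the graded piece $N(\operatorname{Sym}^aU\otimes\Lambda^bU)$ is obtained from the shuffle equivalence
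$$(NU)^{\otimes(a+b)}\to N(U^{\otimes(a+b)})$$
by taking coinvariants under $\mathfrak S_a\times\mathfrak S_b$, twisted by the sign of $\mathfrak S_b$. It is therefore a quasi-isomorphism when $a!\,b!$ is invertible. ∎

These complexes are free over $\Bbbk$, so the lemma remains true after tensoring with $L$.

Give $\mathcal K$ a further grading $\ell$ by setting $\ell(h)=\ell(sh)=j$ for $h\in H_j$. The differential preserves $\ell$. We have $\ell(d)=n$, and $0\le \ell\le nk$ in weight $k$.

### 4.2 A lowering operator

**Proposition 4.3.** *There is a chain map $P:\mathcal K\to\mathcal K$ that lowers weight by 1 and $\ell$ by $n$, such that for homogeneous $u$,*
$$P(du)-dP(u)=\ell(u)\,u. \tag{4.1}$$

Informally, $P$ replaces two cycles in $M$ by their intersection, weighted by its dimension.

*Proof.* Let $A=H^*(M;\Bbbk)$, with integration map $\int:A\to\Bbbk$. Let $\theta$ be the derivation of $A$ given by $\theta(a)=|a|\,a$.

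For $a\in A$, let $x_a\in H$ be its Poincaré dual, and let $y_a=\pm sx_a$. In particular $x_1=d$. By Poincaré duality there are unique elements $X,Y\in A\otimes\mathcal K$ with
$$x_a=\int aX,\qquad y_a=\int aY .$$
The element $X$ is even and $Y$ is odd. The coproduct is dual to the cup product, so with a suitable choice of the signs in $y_a$,
$$DX=0,\qquad DY=X^2.$$
Put $q_a=\int aX^2$.

We write all formulas for even $a,b\in A$. They cover the general case by the usual device of adjoining anticommuting scalars and multiplying each odd argument by one of them. Define an even, graded-symmetric pairing on the generators by
$$\{x_a,x_b\}=\int ab\,\theta(X),\qquad \{x_a,y_b\}=\int ab\,\theta(Y),\qquad\{y_a,y_b\}=0 .$$
The first two expressions equal $(n-|a|-|b|)\,x_{ab}$ and $(n-|a|-|b|)\,y_{ab}$. Extend the pairing to $\mathcal K$ as a derivation in each variable.

Let $P$ send a product of generators to the sum, over all unordered pairs of its factors, of the product with that pair replaced by its bracket, with the usual Koszul signs. Then $P$ kills 1 and the generators, and
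$$P(uv)=P(u)v+uP(v)+\{u,v\}. \tag{4.2}$$
The derivation $\{d,-\}$ multiplies $x_b$ and $y_b$ by $n-|b|$, so it is multiplication by $\ell$. This proves (4.1).

It remains to prove $DP=PD$. The commutator of a derivation with a differential operator of order at most two has order at most two. So it suffices to check the identity on products of at most two generators.

* On $1$, $x_a$ and $x_ax_b$, both composites vanish.

* On $y_a$ we need $P(q_a)=0$. The element $q_a$ is a combination of products $x_bx_c$ with $|b|+|c|=n+|a|$. For these, $(n-|b|-|c|)\,x_{bc}=0$: either the scalar vanishes or $bc=0$.

* On $x_ay_b$, note that the derivation $\{x_a,-\}$ sends $X$ to $a\,\theta(X)$. By (4.2),
$$PD(x_ay_b)=\{x_a,q_b\}=2\int abX\,\theta(X)=\int ab\,\theta(X^2)=DP(x_ay_b).$$

* On $y_ay_b$ we have $DP(y_ay_b)=0$, and
$$PD(y_ay_b)=P(q_ay_b-y_aq_b)=\{y_b,q_a\}-\{y_a,q_b\}.$$
The derivation $\{y_b,-\}$ sends $X$ to $b\,\theta(Y)$. So both terms equal $2\int abX\,\theta(Y)$, and they cancel. ∎

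### 4.3 Proof of Theorem 4.1

Let $\mathcal K(\ell)$ be the summand of grading $\ell$. Multiplication by $d$ maps it to $\mathcal K(\ell+n)$, so we may treat each $\ell$ separately. Put
$$c_r(\ell)=\ell+(\ell-n)+\dots+(\ell-rn)=(r+1)\Big(\ell-\frac{rn}2\Big),\qquad \phi_\ell(z)=\prod_{r=0}^{\lfloor\ell/n\rfloor}\big(z-c_r(\ell)\big).$$

We claim that $\phi_\ell(Pd)=0$ on $\mathcal K(\ell)$. If $\ell<n$, then $P$ vanishes on $\mathcal K(\ell)$, and $Pd=\ell$ by (4.1). Otherwise $\phi_\ell(z)=(z-\ell)\,\phi_{\ell-n}(z-\ell)$. By (4.1) and induction,
$$\phi_\ell(Pd)=dP\,\phi_{\ell-n}(dP)=d\,\phi_{\ell-n}(Pd)\,P=0 .$$

*The case $\ell>0$.* In weight $k$ we have $\ell\le nk$. For $0\le r\le\ell/n$, the integers $r+1$ and $\ell-rn/2$ lie in $[1,k+1]$ and $[1,nk]$ respectively. So they are units in $\Bbbk$, and hence so is $\phi_\ell(0)$. It follows that $Pd$ is a chain automorphism of $\mathcal K(\ell)_k$. Thus $d$ is a split injection of complexes on this summand.

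*The case $\ell=0$.* Here $\mathcal K(0)=\Bbbk[x]\otimes\Lambda[sx]$, where $x$ is the class of a point and $D(sx)=x^2$. Its homology with coefficients in $L$ is $L\cdot1\oplus L\cdot x$. Multiplication by $d$ is injective on $L\cdot 1$, since there are no boundaries in weight 1.

The boundaries of weight 2 with $\ell=n$ are the multiples of
$$D(sd)=2xd+q, \tag{4.3}$$
where $q$ is the quadratic element given by the cup product pairing on $\bigoplus_{0<j<n}H^j(M;\Bbbk)$. This pairing is unimodular. The module is nonzero because $M$ is not a rational homology sphere. Since $\Bbbk$ is local and 2 is invertible, some monomial of $q$ has a unit coefficient.

Now suppose that $\lambda\,xd=\mu(2xd+q)$ with $\lambda,\mu\in L$. Comparing coefficients of that monomial gives $\mu=0$, and then $\lambda=0$. So $d$ is injective on $L\cdot x$. ∎

## 5. Localization at every prime

The next proposition is due to [BM] and [CP], except when $p=2$ and $\chi$ is odd. We follow the strategy of [BM], and use a desuspension argument that works at all primes.

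**Proposition 5.1.** *Let $M$ be oriented and $k,j\ge2i$. If $v_p(2k-\chi)=v_p(2j-\chi)<\infty$, then $H_i(C_k(M);\mathbb Z_{(p)})\cong H_i(C_j(M);\mathbb Z_{(p)})$.*

*Proof.* Let $\mathcal E\to M$ be the fibrewise $p$-localization of the sphere bundle $S(TM\oplus\mathbb R)$. The components of its space of sections are indexed by the degree, which lies in $\mathbb Z_{(p)}$. For $k\ge2i$, the component of degree $k$ has the same $H_i(-;\mathbb Z_{(p)})$ as $C_k(M)$. These facts combine theorems of McDuff [Mc], Segal [Se] and Møller [Mø]; see [BM, §§2 and 4].

We first show that $\mathcal E$ has a fibrewise self-equivalence of degree $r$, for every integer $r$ prime to $p$. Let $\mathcal G_m$ be the monoid of degree one self-maps of $S^m_{(p)}$, so that $B\mathcal G_m$ classifies oriented $S^m_{(p)}$-fibrations. Working $p$-locally, the evaluation fibrations give
$$\pi_a\mathcal G_n=\pi_{n+a}S^n\ \ (1\le a\le n-2),\qquad \pi_{n-1}\mathcal G_n=\pi_{2n-1}S^n/\langle[\iota,\iota]\rangle,$$
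and $\pi_a\mathcal G_{n+2}=\pi_a^s$ for $1\le a\le n$.

By the Freudenthal theorem and the EHP sequence [Wh, Chapter XII], double suspension $\mathcal G_n\to \mathcal G_{n+2}$ is an isomorphism on $\pi_a$ for $a<n$. It is also onto on $\pi_n$. Indeed, the Hopf invariant vanishes on $\pi_{2n+1}S^{n+1}$ because $n+1$ is odd, so $\pi_{2n}S^n\to\pi_n^s$ is onto. Therefore $[M,B\mathcal G_n]\to[M,B\mathcal G_{n+2}]$ is injective.

The double suspension of $\mathcal E$ is its fibrewise join with $S^1$. This has a self-equivalence of degree $r$, induced by $z\mapsto z^r$ on $S^1$. So multiplying the orientation of $\mathcal E$ by $r$ does not change its class in $[M,B\mathcal G_{n+2}]$, and hence does not change its class in $[M,B\mathcal G_n]$. This gives the required self-equivalence $f_r$.

Let $e\in H^n(\mathcal E;\mathbb Q)=H^n(S(TM\oplus\mathbb R);\mathbb Q)$ be the Euler class of the vertical tangent bundle. It has value 2 on a fibre and value $2k-\chi$ on a section of degree $k$. Its square is a Pontryagin class pulled back from $H^{2n}(M;\mathbb Q)=0$, so $e^2=0$.

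Write $f_r^*e=re+cu$, where $u$ is the pullback of the orientation class of $M$. Squaring and evaluating on the total space gives $4rc=0$, so $c=0$. Thus composition with $f_r$ is an equivalence from the component of degree $k$ to that of degree $k'$, where $2k'-\chi=r(2k-\chi)$.

Choose integers $r,s$ prime to $p$ with $r(2k-\chi)=s(2j-\chi)$. Then $f_r$ and $f_s$ identify the components of degrees $k$ and $j$ with the same component. ∎

## 6. The orientable cases of Theorem A

### Proof of Theorem A(2)

We may assume $i\ge1$. The rank of $H_i(C_k(M))$ is constant for $k\ge2i$, so only the torsion is at issue.

Let $F'\subset F^{i+1}$ be the free summand on the generators of weight at most $2i$, and put
$$Q=\operatorname{coker}(\partial:F^i\to F').$$
There is an exact sequence
$$0\to H^{i+1}(F)\to Q\oplus(F^{i+1}/F')\to F^{i+2}, \tag{6.1}$$
and there is a corresponding sequence with any coefficients. The groups $F^{i+1}/F'$ and $F^{i+2}$ are torsion-free. So the torsion subgroup of $Q_k$ is that of $H^{i+1}(C_k(M))$, which is isomorphic to that of $H_i(C_k(M))$.

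*Step 1: one integer kills the torsion for all $k$.* By Theorem 4.1 and (6.1), multiplication by $d$ is injective on $Q\otimes\mathbb Q$. This is a finitely generated graded module over $\Gamma\otimes\mathbb Q=\mathbb Q[d]$, so it is free.

Hence the image of $\partial\otimes\mathbb Q$ is a projective direct summand of $F'\otimes\mathbb Q$. So there is a graded $\mathbb Q[d]$-linear map $s_0:F'\otimes\mathbb Q\to F^i\otimes\mathbb Q$ with $\partial s_0\partial=\partial$. Clearing denominators on the finitely many generators of $F'$, we get an integer $m\ge1$ and a $\Gamma$-linear map $s:F'\to F^i$ with
$$\partial s\partial=m\,\partial .$$

Suppose that $y\in F'$ and $cy=\partial z$ for some integer $c\ne0$. Then $c\,\partial sy=m\,\partial z=cmy$, so $my=\partial sy$. Thus $m$ kills the torsion of every $Q_k$.

*Step 2: periodicity at each prime.* Let $e=v_p(m)$. For $k\ge2i$ the group $Q_k$ is the cokernel of $T_i(k)$. Its rank $\rho$ is independent of $k$, since $Q\otimes\mathbb Q$ is free on generators of weight at most $2i$. By Step 1,
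$$Q_k/p^e\cong(\mathbb Z/p^e)^\rho\oplus(p\text{-torsion of }Q_k).$$
By (3.3), the groups $Q_k$ and $Q_j$ therefore have isomorphic $p$-torsion if $k,j\ge2i$ and
$$v_p(k-j)\ge v_p\big(m\,(2i)!\big). \tag{6.2}$$

*Step 3: stability at good primes.* Call $p$ *good* if $p>2ni$ and $H_*(M)$ has no $p$-torsion. Localize at a good prime, and let $k<2i$.

For every $r$, multiplication by $d$ is injective on $H^{i+1}(F_k/p^r)$ by Theorem 4.1. It is injective on $F^{i+2}_k/p^r$ because $k+1<p$. By (6.1) with coefficients in $\mathbb Z/p^r$, the map $d:Q_k\to Q_{k+1}$ is injective modulo every $p^r$. It is thus a pure injection of finitely generated $\mathbb Z_{(p)}$-modules, and so it splits.

For $0\le k\le2i$ choose a complement $G'_k$ to $dQ_{k-1}$ in $Q_k$, and let $G'=\bigoplus_k G'_k$. Since $(2i)!$ is a unit, the map $\Gamma\otimes G'\to Q$ is an isomorphism in weights at most $2i$. Both modules have presentations with generators and relations in those weights, so the map is an isomorphism. Hence $Q_k\cong G'$ at $p$ for all $k\ge2i$.

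*Step 4: conclusion.* Define
$$\nu=\prod_{p\text{ not good}}p^{\,v_p(2m\,(2i)!)} .$$
Suppose that $k,j\ge2i$ and $\gcd(2k-\chi,\nu)=\gcd(2j-\chi,\nu)$. At good primes the torsion subgroups agree by Step 3.

Let $p$ be any other prime. If $v_p(2k-\chi)$ and $v_p(2j-\chi)$ are both at least $v_p(\nu)$, then (6.2) holds and Step 2 applies. Otherwise the two valuations are equal and finite, and Proposition 5.1 applies. ∎

### Proof of Theorem A(3)

The class $x$ generates $H^n(C_1(M))=H^n(M)$. Lemma 4.2 and formula (4.3) hold for every oriented $M$, and for a rational homology sphere $q=0$ over $\mathbb Q$. So $dx=0$ rationally, and $d^{[p]}x\in H^n(C_{p+1}(M))$ is a torsion class.

We have $\Gamma/p=\mathbb F_p[d]/(d^p)\otimes\Gamma'$, where $\Gamma'$ is spanned by the elements $d^{[pr]}$. The differentials on the generators of $F^{n-1}$ and $F^n$ involve only $d^{[r]}$ with $r\le2n<p$. Hence $H^n(F/p)=H'\otimes\Gamma'$ as a $\Gamma'$-module, for some non-negatively graded vector space $H'$.

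The reduction of $x$ is nonzero and has weight $1<p$, so it lies in $H'$. Therefore $d^{[p]}x$ has nonzero reduction modulo $p$, and its order is divisible by $p$. By universal coefficients, $H_{n-1}(C_{p+1}(M))$ has $p$-torsion. ∎

An eventually periodic sequence of finitely generated abelian groups has torsion at only finitely many primes. So the Corollary follows from Theorem A and [KM].

## 7. Proof of Theorem B

Let $M=\Sigma$ have genus $g=p-1$. For punctured surfaces, a related calculation over a divided power algebra was made by Bianchi and Stavrou [BS].

### 7.1 An explicit complex

Since $H_*(\Sigma)$ is free, we can define $U$ and $f$ as in the proof of Lemma 4.2, but over $\mathbb Z$. Let $\Lambda$ be the exterior algebra on $H_1(\Sigma)$. The ring map
$$\mathcal S=\mathbb Z[x]\otimes\Lambda\otimes\Gamma\longrightarrow N\operatorname{Sym}(U)$$
is a quasi-isomorphism. This is the classical computation of the Pontryagin rings of the infinite symmetric products of $S^0$, $S^1$ and $S^2$.

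The map $f$ induces a ring endomorphism of $N\operatorname{Sym}(U)$. This restricts to the endomorphism of $\mathcal S$ given by
$$x\mapsto x^2,\qquad a\mapsto 2xa\quad(a\in\Lambda^1),\qquad d^{[r]}\mapsto 2^r(\omega+xd)^r/r!,$$
where $\omega\in\Lambda^2$ is a symplectic element. The last formula follows from the case $r=1$ by torsion-freeness.

The Koszul complex computes the derived tensor product $\operatorname{Sym}(U)\otimes^{\mathbb L}_{\operatorname{Sym}(U)}\mathbb Z$ along $f$. Normalization preserves derived tensor products, as one sees by applying the shuffle map to the bar construction. So $NR\simeq\mathcal S\otimes^{\mathbb L}_{\mathcal S}\mathbb Z$, formed along the endomorphism above.

From now on reduce modulo $p$, and rescale the source to remove the factors of 2. We resolve $\mathbb F_p$ over each tensor factor of the source.

* **The factor $\mathbb F_p[x]$.** Since $x^2$ is not a zero divisor in $\mathcal S$, this has the effect of imposing $x^2=0$.

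* **The factor $\Lambda$.** Use the divided power de Rham complex $(\Omega,\delta)$. Here $\Omega=\Lambda\otimes\mathcal O$, and $\mathcal O=\bigoplus_b\mathcal O_b$ is the divided power algebra on a copy of $\Lambda^1$. The differential $\delta$ maps $\Lambda^a\mathcal O_b$ to $\Lambda^{a+1}\mathcal O_{b-1}$, and its homology consists of the constants. Elements of $\mathcal O_1$ have weight 2 and cohomological degree 2.

* **The factor $\Gamma/p$.** This is the tensor product of truncated polynomial algebras of height $p$ on the elements $d^{[p^s]}$, $s\ge0$. Use their periodic resolutions.

For $s=0$, call the basis elements of the periodic resolution $e_0,e_1,\dots$. The element $e_{2j}$ has weight $2pj$ and cohomological degree $(2p-2)j$. The element $e_{2j+1}$ has weight $2pj+2$ and cohomological degree $(2p-2)j+1$.

Let $Z$ be the span of the basis of the tensor product of the resolutions for $s\ge1$. Apart from 1, its basis elements have cohomological degree at least $2p-1$.

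We obtain a complex
$$\mathbb F_p[x]/(x^2)\otimes\Gamma\otimes\Omega\otimes\langle e_0,e_1,\dots\rangle\otimes Z$$
that computes $\bigoplus_k H^*(C_k(\Sigma);\mathbb F_p)$. Up to Koszul signs, its differential is the sum of $x\delta$, the maps
$$e_{2j+1}\mapsto(\omega+xd)\,e_{2j},\qquad e_{2j}\mapsto(\omega^{p-1}-xd\,\omega^{p-2})\,e_{2j-1},$$
and terms coming from $Z$. For $s\ge1$ the image of $d^{[p^s]}$ is $\omega^{[p^s]}+xd\,\omega^{[p^s-1]}$. Since $g=p-1$, the terms coming from $Z$ are therefore multiples of $xd\,\omega^{p-1}$.

Modulo $x$, the cohomology of this complex is $\Gamma\otimes E$, where now
$$E=\bigoplus_{j\ge0}T_j\otimes\mathcal O\otimes e_j\otimes Z .$$
The $T_j$ are the following subquotients of $\Lambda$:
$$T_0=\Lambda/\omega\Lambda,\qquad T_{2j+1}=\ker\omega/\operatorname{im}\omega^{p-1},\qquad T_{2j+2}=\ker\omega^{p-1}/\operatorname{im}\omega .$$

Each $E^i$ is finite-dimensional. For large $k$, identify $(\Gamma\otimes E^i)_k$ with $E^i$ using the basis $d^{[r]}$ of $\Gamma$. The filtration by $x$ gives a long exact sequence with connecting maps $\Phi_k:E^i\to E^{i-1}$. Since $d\cdot d^{[k-w]}=(k-w+1)\,d^{[k-w+1]}$, on the part of $E$ of weight $w$ we have
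$$\Phi_k=\delta+(k-w+1)B,$$
where
$$B(\alpha e_{2j+1})=\pm\alpha e_{2j},\qquad B(\alpha e_{2j})=\pm\omega^{p-2}\alpha\, e_{2j-1},\qquad B(\alpha e_0)=0.$$
The terms from $Z$ do not contribute, because $\omega$ acts as zero on every $T_j$.

Let $r_i(k)$ be the rank of $\Phi_k$ on $E^i$. Let $t_i(k)$ be the number of cyclic summands in the $p$-torsion of $H_i(C_k(\Sigma))$, and let $b_i$ be the stable Betti number. Computing $\dim H^i(C_k(\Sigma);\mathbb F_p)$ in two ways gives
$$\dim E^i+\dim E^{i-2}-r_i(k)-r_{i-1}(k)=b_i+t_i(k)+t_{i-1}(k).$$
By induction on $i$, the sum $r_i(k)+t_i(k)$ is independent of $k$ for large $k$. So it suffices to show that $r_{2p+1}(k)$ is larger for $k\equiv1$ than for $k\equiv2\pmod p$.

### 7.2 Comparing the ranks

Since $g<p$, the Lefschetz decomposition holds:
$$\Lambda=\bigoplus_{a=0}^g\ \bigoplus_{r=0}^{g-a}\omega^r\Pi^a,$$
where $\Pi^a\subset\Lambda^a$ is the primitive part and generates $\omega$-strings of length $g-a+1$. This follows by induction on the genus, using the Jordan block formula $J_m\otimes J_2=J_{m+1}\oplus J_{m-1}$ for $m<p$. Consequently
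$$T_0=\bigoplus_{a=0}^g\Pi^a,\qquad T_{2j+1}=\bigoplus_{a=1}^g\omega^{g-a}\Pi^a,\qquad T_{2j+2}=\bigoplus_{a=1}^g\Pi^a .$$

So $B$ is nonzero only on the summands $\Pi^g\subset T_{2j+1}$ and $\Pi^1\subset T_{2j+2}$. In cohomological degree $2p+1$ this leaves the following summands of $E$.

| Summand | Weight $w$ | $k-w+1$ modulo $p$ |
|---|---|---|
| $I_1=\Pi^g\,\mathcal O_{(p+1)/2}\,e_1$ | $2p+2$ | $k-1$ |
| $I_2=\Pi^1\,\mathcal O_1\,e_2$ | $2p+3$ | $k-2$ |
| $I_3=\Pi^2\,\mathcal O_0\,e_3$, only if $p=3$ | $2p+4$ | $k-3$ |

Suppose that $p=3$ and $k\equiv1$ or $2$. Then $\Phi_k$ maps $I_3$ isomorphically onto $\Pi^2\mathcal O_0e_2$. We divide the source and the target by these subspaces. This lowers both ranks being compared by the same amount, so we may ignore $I_3$.

The space $E$ is multigraded by the degrees in $\Lambda$ and $\mathcal O$, the index $j$ of $e_j$, and the basis of $Z$. The map $\delta$ sends distinct homogeneous summands to distinct summands, and $B$ changes $j$ while $\delta$ does not. So for $I=I_1$ or $I_2$ and any scalar $c\ne0$,
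$$\operatorname{rank}(\delta+cB|_I)-\operatorname{rank}\delta=\dim\big(\text{image of }B(I\cap\ker\delta)\text{ in }\operatorname{coker}\delta\big). \tag{7.1}$$
Here $B|_I$ is extended by zero on the other summands.

*The case $k\equiv2$.* Here $\Phi_k=\delta+B|_{I_1}$. Let $\alpha e_1\in I_1\cap\ker\delta$. Then $\delta\alpha\in\omega^g\Omega$. But $\delta\alpha$ has exterior degree $g+1<2g$, so $\delta\alpha=0$ in $\Omega$.

By exactness of the de Rham complex, $\alpha=\delta\beta$ for some $\beta\in\Omega$. Hence $B(\alpha e_1)=\pm\delta(\beta e_0)$. By (7.1), $\operatorname{rank}\Phi_k=\operatorname{rank}\delta$.

*The case $k\equiv1$.* Here $\Phi_k=\delta-B|_{I_2}$. Choose $\lambda\in\Lambda^1\mathcal O_1$ with $\delta\lambda=\omega$. Since $\omega$ is zero in $T_2$, we have $\lambda e_2\in I_2\cap\ker\delta$. Its image under $B$ is $\pm\omega^{g-1}\lambda\,e_1$.

Suppose that this class lay in the image of $\delta$. Its exterior degree is $2g-1$, in which $\omega^g\Omega$ vanishes. So $\omega^{g-1}\lambda$ would be exact in $\Omega$. This is impossible, because
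$$\delta(\omega^{g-1}\lambda)=\omega^g\ne0.$$
By (7.1), $\operatorname{rank}\Phi_k>\operatorname{rank}\delta$.

Thus $r_{2p+1}(k)$ is larger for $k\equiv1$ than for $k\equiv2$, which proves Theorem B. ∎
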